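\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\begin{document}

\title[Minimal van Dam-Veltman-Zakharov discontinuity]{The minimal van Dam-Veltman-Zakharov discontinuity in linear field gravitation theory with positive energy and finite signal speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local linear theory of massive gravity in Minkowski space which has positive energy, a finite signal speed $v$ and Einstein's bending of light in the massless limit. The theory has a preferred frame, and $v$ can take any value from the speed of light upwards. For sources with traceless spatial stress its field is exactly that of the Baryshev-Oschepkov theory, but the scalar ghost of that theory is absent. What remains of the van Dam-Veltman-Zakharov (vDVZ) discontinuity is one interaction between stresses, of order $1/v^2$. We prove that this remainder, measured by the response to transverse pressure, is the smallest possible, including its numerical coefficient. We also prove that a linear theory with positive energy and finite signal speed which reduces to Einstein's at short distances coincides with Einstein's at all distances. These two proofs assume neither Lorentz invariance, nor isotropy, nor a Lagrangian.
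\end{abstract}

\section{Introduction}

Gravitational wave astronomy has made the mass and the polarizations of the graviton accessible to observation \cite{ligo,bounds}. It is therefore important to know how closely a consistent massive field can imitate general relativity.

Van Dam, Veltman and Zakharov \cite{vdv,zakh} found that the Fierz-Pauli field \cite{fp} fails to do so. Its helicity-0 mode stays coupled to matter as $m\to0$, and at fixed Newton constant the deflection of light is smaller than Einstein's by one quarter. Baryshev and Oschepkov \cite{bo} proposed to remove this discontinuity with a different covariant mass term, of a type studied in \cite{op,fms}. Their exchange amplitude does tend to Einstein's, and they argue that its repulsive scalar has positive energy. The last statement is incorrect, as we confirm in section \ref{s-dec}. In Lorentz-invariant linear theories the discontinuity is known to follow from the absence of ghosts \cite{bd,dvali}.

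One way out is non-linear screening \cite{vain,drgt}, reviewed in \cite{derham26}. Another, which works in the linear theory, is a preferred frame. Rubakov \cite{rub} and Dubovsky \cite{dub} found Lorentz-violating mass terms with no ghost and no discontinuity, and non-linear versions were built in \cite{cnp}. However, models of this kind have been found to contain instantaneous interactions \cite{gg,beb}, which survive in the high-energy completion \cite{bs}. Mimetic massive gravity \cite{cm} adds a constraint to the same mass term as in \cite{bo}, but its extra mode has negative energy at quadratic order, interpreted there as binding energy. We know of no earlier linear massive theory which combines Einstein's light bending with positive energy and a finite signal speed, and of no published bound relating the discontinuity to that speed.

Here we obtain three results. (I) Such a theory exists for every mass $m>0$ and every speed $v\geq1$, and its discontinuity is of order $1/v^2$. (II) No massive theory with positive energy and speed $v$ has a smaller discontinuity in the response to transverse pressure. (III) At finite speed and positive energy, Einstein's linear theory is the only one with Einstein's short-distance limit. Thus the discontinuity can be made arbitrarily small, we find its exact minimum, and its complete removal requires infinite speed.

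The construction uses Rubakov's idea of keeping $\psi_{00}$ a Lagrange multiplier \cite{rub}. The proofs of (II) and (III) use the theory of causal passive responses \cite{vlad}, and the restriction of a response to lines $\vec k=\omega\vec\xi$, which goes back to Leontovich (see \cite{clsz} for a recent account without Lorentz invariance). A different uniqueness argument, from locality of Lagrangians with two graviton polarizations, is given in \cite{hls}.

\section{Field approach to gravitation with finite signal speed}

\subsection{Action and exchange amplitudes}

We use the signature $(+,-,-,-)$, units $\hbar=c=1$ and $\kappa=8\pi G_N$. Repeated Latin indices are summed with $\delta_{ij}$. Plane waves are $e^{-i\omega t+i\vec k\cdot\vec x}$, and
\be
\Box=\partial_t^2-\nabla^2,\qquad D_m=\Box+m^2,\qquad
\bar X^{\mu\nu}=X^{\mu\nu}-\frac12\eta^{\mu\nu}X^\alpha{}_\alpha .
\ee
All inverse operators are retarded. The potential couples to matter through $\Lambda_{(\mathrm{int})}=-\psi_{\mu\nu}T^{\mu\nu}$. With $\psi=\psi^\mu{}_\mu$, the massless Lagrangian is
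\be\label{LE}
2\kappa\Lambda_E=\psi_{\nu\sigma,\mu}\psi^{\nu\sigma,\mu}
-2\psi_{\mu\sigma}{}^{,\mu}\psi^{\nu\sigma}{}_{,\nu}
+2\psi_{\mu\nu}{}^{,\nu}\psi^{,\mu}-\psi_{,\nu}\psi^{,\nu}.
\ee

By a \emph{source} we mean a real, smooth, symmetric tensor of compact support with $T^{\mu\nu}{}_{,\nu}=0$. A linear translation-invariant theory is described by its \emph{amplitude}
\be\label{amp}
\M(T',T)=-\frac1\kappa\int T'^{\mu\nu}\psi_{\mu\nu}[T]\,d^4x
=\int T'^{\mu\nu}\,(G_{\mu\nu\alpha\beta}*T^{\alpha\beta})\,d^4x ,
\ee
where $\psi[T]$ is the field generated by $T$. The propagator $G$ may be any real tempered distribution. Only the values of $\M$ on pairs of sources matter, so nothing below depends on the gauge.

Einstein's amplitude, and the amplitude obtained in \cite{bo} by adding $-m^2\psi_{\mu\nu}\bar\psi^{\mu\nu}$ to (\ref{LE}), are
\be\label{EBO}
\M_E=\int T'_{\mu\nu}\,\Box^{-1}\bar T^{\mu\nu}d^4x,\qquad
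\M_{BO}=\int T'_{\mu\nu}\,D_m^{-1}\bar T^{\mu\nu}d^4x .
\ee

\subsection{Positive energy, signal speed and the massless limit}

Let $V_v$ be the cone $|\vec x|\leq vt$, where $1\leq v<\infty$. We call an amplitude \emph{admissible with speed $v$} if it has two properties:
\begin{itemize}
\item[(C)] $\M(T',T)=0$ whenever the support of $T'$ does not meet $\mathrm{supp}\,T+V_v$;
\item[(P)] $\M(T,\partial_tT)\geq0$ for every source $T$.
\end{itemize}
The quantity $\kappa\M(T,\partial_tT)=-\int T^{\mu\nu}\partial_t\psi_{\mu\nu}\,d^4x$ is the work done by the source on the field. It equals the energy left in the field, so (P) holds in any theory with positive conserved energy. A speed $v>1$ produces no causal loops, because the time $t$ of the preferred frame increases along every signal.

Amplitudes are said to converge if they converge on each pair of sources. Limits preserve (P), and they preserve (C) at fixed $v$. Let $\M_\lambda$ be the amplitude with propagator $\lambda^2G(\lambda x)$. This operation multiplies all masses by $\lambda$. Hence $\lambda\to0$ is the massless, or short-distance, limit and $\lambda\to\infty$ is the long-distance limit. An amplitude is \emph{scale invariant} if $\M_\lambda=\M$ for all $\lambda>0$.

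We shall use three standard facts.
\begin{itemize}
\item Tempered distributions supported in $V_v$ form an algebra under convolution. They are determined by their Fourier-Laplace transforms, which are holomorphic in the tube $\mathrm{Im}\,\omega>v|\mathrm{Im}\,\vec k|$ \cite{vlad}.
\item A positive-definite distribution is the Fourier transform of a positive tempered measure (the Bochner-Schwartz theorem \cite{vlad}). The matrix version follows by polarization.
\item Every smooth function of compact support is a finite sum of convolutions of pairs of such functions (the Dixmier-Malliavin theorem \cite{dm}).
\end{itemize}

\subsection{Conserved sources and the stress propagator}\label{s-stress}

Two families of sources will be needed. Any symmetric $3\times3$ matrix of test functions $f_{ij}$ gives a source $T[f]$,
\be\label{src1}
T^{ij}=\partial_t^2f_{ij},\qquad T^{0i}=-\partial_t\partial_jf_{ij},\qquad
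T^{00}=\partial_i\partial_jf_{ij}.
\ee
Any symmetric $2\times2$ matrix of test functions $f_{ab}$, with $a,b=1,2$, gives a pure stress,
\be\label{src2}\fl
T^{0\mu}=0,\qquad T^{ab}=\partial_3^2f_{ab},\qquad
T^{a3}=-\partial_3\partial_bf_{ab},\qquad T^{33}=\partial_a\partial_bf_{ab}.
\ee

Let $\M$ satisfy (C). We have $\M(T[f'],T[f])=\int f'_{ij}(K_{ijkl}*f_{kl})\,d^4x$, where $K$ is a combination of fourth derivatives of $G$. Letting $f$ shrink to a point, we see from (C) that $K$ is supported in $V_v$. Let $r$ be the unique distribution supported in $V_v$ with $\partial_t^4r=K$. It is tempered, being the convolution of $K$ with $\theta(t)\,t^3\delta(\vec x)/6$. Then for all sources
\be\label{stress}
\M(T',T)=\int T'^{ij}\,(r_{ijkl}*T^{kl})\,d^4x .
\ee
Indeed, conservation gives $\partial_t^2T=T[f]$ with $f_{ij}=T^{ij}$, so the two sides agree on the pair $(\partial_t^2T',\partial_t^2T)$. Regard their difference as a function of a time shift of $T'$. Its fourth derivative is zero, and it vanishes when $T'$ lies in the far past. Hence it vanishes identically.

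The \emph{stress propagator} $r$ is uniquely determined by $\M$. If amplitudes with a common speed converge, their kernels $K$ converge on convolutions of test functions, and so on all test functions by the Dixmier-Malliavin theorem. Since all supports lie in $V_v$, the stress propagators then converge as distributions too.

We regard $r$ as a bilinear form on the space $\Sym$ of real symmetric $3\times3$ matrices, and put
\be
R(\omega,\vec k)=\int r(x)\,e^{i\omega t-i\vec k\cdot\vec x}\,d^4x .
\ee
For $S\in\Sym$, the number $R(S,S)$ is the usual momentum-space amplitude evaluated on
\be\label{plane}
T^{ij}=S_{ij},\qquad T^{0i}=S_{ij}k_j/\omega,\qquad T^{00}=S_{ij}k_ik_j/\omega^2 .
\ee

\subsection{Decomposition of the propagator into long-range and massive parts}\label{s-dec}

Let $\M$ be admissible, and let $\top$ denote transposition of a bilinear form. Define
\be\label{Gamma}
\Gamma(x)=(\partial_tr)(x)+(\partial_tr)(-x)^\top,\qquad
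c(t)=\int\Gamma(t,\vec x)\,d^3x .
\ee
The integral is a tempered distribution, because $\Gamma$ is supported in $|\vec x|\leq v|t|$. Property (P) reads
\be\label{P2}
\int\!\!\int T^{ij}(x)\,\Gamma_{ijkl}(x-y)\,T^{kl}(y)\,d^4x\,d^4y\geq0 .
\ee
Since $\Gamma$ is real and $\Gamma(-x)=\Gamma(x)^\top$, the Hermitian extension of this form to complex sources is also non-negative.

\paragraph{Non-zero frequencies.}
Insert (\ref{src1}) with $f_{ij}=\varphi_{ij}(t)\,\zeta(\vec x/L)$, where $\zeta\neq0$ is a real test function, and divide by $L^3\int\zeta^2$. After the time integrations we are left with a distribution of compact support in $\vec x-\vec y$, applied to the normalized autocorrelation of $\zeta(\vec x/L)$. As $L\to\infty$ this function tends to 1 on compact sets, and all its derivatives tend to 0. Thus
\be
\int\!\!\int\ddot\varphi_{ij}(t)\,c_{ijkl}(t-t')\,\ddot\varphi_{kl}(t')\,dt\,dt'\geq0 .
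\ee
By the Bochner-Schwartz theorem $\omega^4\hat c$ is a positive semidefinite matrix measure. So the Fourier transform $\hat c$ is such a measure on $\omega\neq0$.

\paragraph{Zero frequency.}
For a unit vector $n$ let $\Sym_n$ consist of the matrices with $Sn=0$. Take $n$ along the third axis and insert (\ref{src2}) with
\be
f_{ab}=L^2\varphi_{ab}(t)\,\zeta(x_1/L^2,\,x_2/L^2,\,x_3/L).
\ee
The components $T^{a3}$ and $T^{33}$ carry factors $L^{-1}$ and $L^{-2}$. Dividing by $L^5\int(\partial_3^2\zeta)^2$, the same argument gives $\int\!\int\varphi_{ab}(t)\,c_{abcd}(t-t')\,\varphi_{cd}(t')\,dt\,dt'\geq0$. So the restriction of $\hat c$ to each $\Sym_n$ is a positive semidefinite tempered measure on the whole frequency axis.

Any two matrices of rank one lie in a common $\Sym_n$, and such matrices span $\Sym$. Hence every component of $\hat c$ is a tempered measure. Separating the atom at $\omega=0$, we obtain
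\be\label{dec}
c(t)=W+\int_{\omega\neq0}e^{-i\omega t}\,d\mu(\omega),
\ee
where $W$ is a real symmetric form, and
\be\label{pos}
\mu\geq0\quad\mbox{on all matrices},\qquad W(S,S)\geq0\quad\mbox{if}\ \det S=0 .
\ee

For Einstein's amplitude $\int r\,d^3x=\theta(t)\,t\,W_E$, so $\mu=0$ and $W=W_E$, where
\be\label{WE}
W_E(S,S)=\mathrm{tr}\,S^2-\frac12(\mathrm{tr}\,S)^2 .
\ee
This form equals $-3/2$ on the unit matrix $\mathbf 1$, which (\ref{pos}) allows only at zero frequency. For $\M_{BO}$ one finds $c(t)=W_E\cos mt$, so the negative value sits at $\omega=\pm m$. Since $\M_{BO}$ satisfies (C), it violates (P): some sources extract energy from its vacuum.

\paragraph{The long-range coupling.}
Rescaling replaces $c(t)$ by $c(\lambda t)$. By dominated convergence this tends to $W$, as a distribution, when $\lambda\to\infty$. For a form $X$ on $\Sym$ let $\alpha(X)$ be the mean of $X(S,S)$ over traceless matrices with $\mathrm{tr}\,S^2=1$. These matrices carry an irreducible representation of the rotation group, so it is enough to average over the rotations of one of them. We call $\alpha(W)$ the \emph{long-range quadrupole coupling} of $\M$. It equals 1 in Einstein's theory.

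We call an admissible amplitude \emph{massive} if $\alpha(W)=0$. This includes every theory with $\M_\lambda\to0$ at long distances. It also includes every theory whose transverse traceless response is $\mathrm{tr}\,S^2/(k^2+m^2-\omega^2)$ with $m>0$, whatever its other sectors are, because then $c(S,S)=\mathrm{tr}\,S^2\cos mt$ for singular traceless $S$.

\section{Lagrangian, propagator and amplitudes for the ghost-free massive field}

\subsection{Modified mass term and field equations}

Introduce the constant tensor $e^{\mu\nu}=\mathrm{diag}(0,1,1,1)$, for which $\bar e^{\mu\nu}=\frac12\mathrm{diag}(3,-1,-1,-1)$, and the spatial traces
\be
\tau=e_{\mu\nu}T^{\mu\nu}=T^{ii},\qquad
\sigma=\bar e^{\mu\nu}\psi_{\mu\nu}=\frac12(3\psi_{00}-\psi_{ii}).
\ee
Fix $m>0$ and $v\geq1$. We add a spatial vector $B_i$, which has no direct coupling to matter, and take
\begin{eqnarray}
\fl 2\kappa\Lambda_{(g)}=2\kappa\Lambda_E-m^2\psi_{\mu\nu}\bar\psi^{\mu\nu}
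+\frac29\,(m\sigma+2\,\partial_iB_i)^2\nonumber\\
+\dot B_i\dot B_i-\partial_jB_i\,\partial_jB_i-M^2B_iB_i ,
\qquad M^2=\frac{3v^2-1}{2}\,m^2 .\label{L}
\end{eqnarray}
The first two terms are those of \cite{bo}. The coefficient $2/9$ cancels $\psi_{00}^2$. The coefficient of $\partial_iB_i$ will cancel the instantaneous part of the interaction. Put
\be
D_M=\Box+M^2,\qquad D_v=\partial_t^2-v^2\nabla^2+M^2,
\ee
\be\label{defs}
C^\mu=\partial_\nu\bar\psi^{\mu\nu},\qquad
\chi=\frac{2m}{9}\,(m\sigma+2\,\partial_iB_i).
\ee
Variation of $\psi_{\mu\nu}$ and $B_i$ gives
\begin{eqnarray}
-D_m\bar\psi^{\mu\nu}+\partial^\mu C^\nu+\partial^\nu C^\mu
-\eta^{\mu\nu}\partial_\alpha C^\alpha+\chi\,\bar e^{\mu\nu}=\kappa T^{\mu\nu},\label{eq1}\\
D_MB_i=-\frac2m\,\partial_i\chi .\label{eq2}
\end{eqnarray}

\subsection{Retarded solution and exchange amplitude}

The divergence of (\ref{eq1}) and its image under the bar operation are
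\begin{eqnarray}
m^2C^\mu=\bar e^{\mu\nu}\partial_\nu\chi ,\label{C}\\
D_m\psi^{\mu\nu}=-\kappa\bar T^{\mu\nu}+\chi\,e^{\mu\nu}+\partial^\mu C^\nu+\partial^\nu C^\mu .\label{psi}
\end{eqnarray}
Contract (\ref{psi}) with $m^2\bar e_{\mu\nu}$. Using $\bar e_{\mu\nu}\bar T^{\mu\nu}=\tau$, $\bar e_{\mu\nu}e^{\mu\nu}=-3/2$ and (\ref{C}), we find
\be\fl
m^2D_m\sigma=-\kappa m^2\tau+\frac12(9\partial_t^2-\nabla^2-3m^2)\chi
=-\kappa m^2\tau+\Bigl(\frac92D_m+4\nabla^2-6m^2\Bigr)\chi .
\ee
By (\ref{defs}), $m^2\sigma=\frac92\chi-2m\,\partial_iB_i$. Hence
\be
(6m^2-4\nabla^2)\chi-2mD_m\partial_iB_i=-\kappa m^2\tau .
\ee
Now apply $D_M$ and use (\ref{eq2}). The terms with four derivatives cancel, and the operator acting on $\chi$ is
\be\fl
(6m^2-4\nabla^2)D_M+4\nabla^2D_m=6m^2D_M-4(M^2-m^2)\nabla^2=6m^2D_v .
\ee
Therefore the solution which vanishes in the past has
\be\label{sol}
\chi=-\frac\kappa6\,D_v^{-1}D_M\tau,\qquad B_i=\frac{\kappa}{3m}\,D_v^{-1}\partial_i\tau ,
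\ee
and $\psi^{\mu\nu}$ follows from (\ref{C}) and (\ref{psi}).

Conversely, define $\chi$, $B_i$, $C^\mu$ and $\psi^{\mu\nu}$ by (\ref{sol}), (\ref{C}) and (\ref{psi}). Then $D_m$ annihilates $\partial_\nu\bar\psi^{\mu\nu}-C^\mu$, and the computation above shows that $D_MD_m$ annihilates $m^2\sigma-\frac92\chi+2m\,\partial_iB_i$. Both expressions vanish in the past, hence everywhere. So (\ref{defs}) and the field equations hold.

Only the hyperbolic operators $D_m$ and $D_v$ are inverted in this solution. All fields therefore vanish outside $\mathrm{supp}\,T+V_v$, which proves (C). The terms with $C^\mu$ drop out against a conserved $T'$, and the amplitude is
\be\label{main}
\M(T',T)=\M_{BO}(T',T)+\frac16\int\tau'\,D_MD_m^{-1}D_v^{-1}\tau\;d^4x .
\ee
To take $m\to0$ at fixed $v$, perform the frequency integral along $\mathrm{Im}\,\omega=1$. There the symbols of $D_m$ and $D_v$ have modulus at least 1, so dominated convergence applies and gives
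\be\label{limit}
\lim_{m\to0}\M=\M_E+\frac16\int\tau'\,(\partial_t^2-v^2\nabla^2)^{-1}\tau\;d^4x .
\ee

\subsection{Positive energy of the free and radiated fields}

\paragraph{Free field.}
Take $\vec k\neq0$ along $z=x_3$. Different helicities decouple, and we give their Lagrangians up to a positive factor. Each helicity-2 component $h$ has $\dot h^2-(k^2+m^2)h^2$. The transverse components of $B_i$ are free Klein-Gordon fields of mass $M$. For helicity 1, put $\psi_{0a}=u_a$ and $\psi_{a3}=\partial_zw_a$. For each $a$ the Lagrangian is
\be\fl
2k^2(u-\dot w)^2+2m^2u^2-2m^2k^2w^2\quad\longrightarrow\quad
\frac{2m^2k^2}{k^2+m^2}\,\bigl[\dot w^2-(k^2+m^2)w^2\bigr],
\ee
where the arrow denotes elimination of the auxiliary variable $u$.

For helicity 0, let $q=k/m$ and put
\begin{eqnarray}
\psi_{00}=\Phi\cos kz,\qquad\psi_{03}=\partial_z(U\cos kz),\qquad B_3=\beta\sin kz,\nonumber\\
\psi_{11}=\psi_{22}=A\cos kz,\qquad\psi_{33}=(H-2A)\cos kz .
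\end{eqnarray}
Up to total derivatives, (\ref{L}) becomes
\begin{eqnarray}
\fl L_0=6\dot A^2-4\dot A\dot H+\dot\beta^2-8k^2U\dot A+2m^2k^2U^2+2k^2A^2-M^2\beta^2\nonumber\\
-m^2\Bigl[6A^2-4AH+\frac19(2H+q\beta)^2\Bigr]-\frac43m^2\Phi\,(H+3q^2A-q\beta).
\end{eqnarray}
The equation for $U$ gives $U=2\dot A/m^2$. In terms of $Y=\beta-2qA$, the constraint imposed by $\Phi$ is $H=qY-q^2A$, so that $2H+q\beta=3qY$. Substitution gives
\be\label{L0}\fl
L_0=6\dot A^2+\dot Y^2-(k^2+m^2)(6A^2+Y^2)-(M^2-m^2)(Y+2qA)^2 .
\ee
Since $M\geq m$, the energy is positive in every sector. The squared normal frequencies of (\ref{L0}) are $k^2+m^2$ and
\be
k^2+m^2+(M^2-m^2)\Bigl(1+\frac23q^2\Bigr)=v^2k^2+M^2 .
\ee
Thus there are five modes of mass $m$, one scalar with gap $M$ and limiting speed $v$, and two transverse modes of $B_i$ which no source excites.

\paragraph{Radiated field.}
Property (P) can also be read directly from (\ref{main}). In momentum space
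\be\label{theta}
\frac{D_M}{D_mD_v}=\frac{\vartheta}{D_m}+\frac{1-\vartheta}{D_v},\qquad
\vartheta=\frac{3m^2}{3m^2+2k^2},
\ee
so the radiated energy is
\begin{eqnarray}
\fl\kappa\M(T,\partial_tT)=\frac\kappa2\int\frac{d^3k}{(2\pi)^3}
\Bigl\{\Bigl[T^*_{\mu\nu}\bar T^{\mu\nu}+\frac\vartheta6|\tau|^2\Bigr]_{\omega=\sqrt{k^2+m^2}}\nonumber\\
+\Bigl[\frac{1-\vartheta}{6}|\tau|^2\Bigr]_{\omega=\sqrt{v^2k^2+M^2}}\Bigr\}.\label{work}
\end{eqnarray}
On the first shell use (\ref{plane}) and put $\ell=m^2T^{33}/\omega^2$. Then
\be\fl
T^*_{\mu\nu}\bar T^{\mu\nu}=\frac12|T^{11}-T^{22}|^2+2|T^{12}|^2
+\frac{2m^2}{\omega^2}\sum_a|T^{a3}|^2+\frac{3|\ell|^2}{2\vartheta}-\mathrm{Re}\,(\ell^*\tau).
\ee
The last two terms are indefinite, and this is the ghost of $\M_{BO}$. The new term $\vartheta|\tau|^2/6$ completes them to the square $|\vartheta\tau-3\ell|^2/(6\vartheta)$. Hence (\ref{work}) is non-negative. We have proved the first result.

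\medskip
\noindent\textbf{(I)} \emph{For every $m>0$ and $v\geq1$ the Lagrangian (\ref{L}) has positive energy and a mass gap $m$. Its amplitude (\ref{main}) is massive and admissible with speed $v$, and its massless limit is (\ref{limit}).}

\subsection{Newtonian force, light bending and gravitational waves}

If $\tau=0$, then $\chi$, $B_i$ and $C^\mu$ vanish and the field is exactly that of \cite{bo}. A point mass $M_*$ at rest in the preferred frame gives, at distance $d$, the following field, and for impact parameter $b$ the following deflection of light:
\be\fl
\psi^{\mu\nu}=-\frac{G_NM_*}{d}\,e^{-md}\,\mathrm{diag}(1,1,1,1),\qquad
\delta=4G_NM_*\,mK_1(mb)\ \longrightarrow\ \frac{4G_NM_*}{b}.
\ee
Here $K_1$ is the modified Bessel function. Einstein's angle is recovered for every $v$, including $v=1$, where no signal is faster than light.

Internal stresses of a static spherical body do not change this limit. Static conservation gives $\tau=\partial_j(T^{ij}x_i)$, so $\int\tau\,d^3x=0$. By Newton's shell theorem the extra potential in (\ref{limit}) then vanishes outside the body.

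For a time-dependent source $\int\tau\,d^3x=\ddot I/2$, where $I=\int T^{00}|\vec x|^2d^3x$. If the source is small compared with the wavelength, (\ref{work}) with $m\to0$ gives Einstein's radiated energy plus
\be
\frac{G_N}{12\,v^3}\int\Bigl(\frac{d^3I}{dt^3}\Bigr)^2dt .
\ee
So static deviations from Einstein's theory fall as $v^{-2}$ and the extra energy loss falls as $v^{-3}$.

In the limit $v\to\infty$ at fixed $m$ the vector $B_i$ is frozen. The mass term in (\ref{L}) becomes a member of Rubakov's family \cite{rub}, with $m_0=0$, $m_1=m_2=m$, $m_3^2=5m^2/9$ and $m_4^2=2m^2/3$. Only $\vartheta/D_m$ survives in (\ref{theta}). This term disappears as $m\to0$, but the factor $\vartheta$ is a Yukawa kernel acting at equal times.

\section{Lower limit of the discontinuity}

We now return to arbitrary admissible amplitudes. Let $P_n=\mathbf 1-nn^\top$, and let $\langle\cdot\rangle$ be the average over unit vectors $n$. For $s>0$ and $k>0$ define
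\be\label{Pi}
\Pi(s,k)=\bigl\langle R(is,kn)(P_n,P_n)\bigr\rangle .
\ee
This is the response to plane layers of transverse pressure, $T^{ij}\propto(P_n)_{ij}$ and $T^{0\mu}=0$, and $s\to0$ is the static limit. It is real, because $n\to-n$ conjugates the quantity being averaged.

In Einstein's theory $\Pi=0$, since $W_E(P_n,P_n)=0$. The Fierz-Pauli amplitude has $1/3$ in place of $1/2$ in (\ref{WE}), so its massless limit has $\Pi=\frac23(s^2+k^2)^{-1}$. Thus $\Pi$ measures the discontinuity, and no rescaling of $G_N$ can make it vanish.

\subsection{Sum rule for the transverse pressure}

Let $\M_j$ be admissible amplitudes with a common speed $v$ and a common long-range quadrupole coupling $\alpha_\infty$. Suppose that they converge to a scale-invariant amplitude $\M_0$. An example is the massless limit $\lim_{\lambda\to0}\M_\lambda$ of one theory, but the parameters and the field content may also vary with $j$.

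The amplitude $\M_0$ is admissible with speed $v$. Scale invariance gives $c_0(t)=c_0(\lambda t)$, and letting $\lambda\to\infty$ shows that $c_0$ is the constant $W_0$. Put $\alpha_0=\alpha(W_0)$.

Take a real test function $\varphi(t)$ with $\int\varphi\,dt=1$, and apply (\ref{dec}) to its autocorrelation. By section \ref{s-stress},
\be\label{conv}
W_j+X_j\to W_0,\qquad X_j=\int|\hat\varphi(\omega)|^2d\mu_j(\omega)\geq0 .
\ee
Write $P_n=\frac23\mathbf 1-N$. The matrix $N$ is traceless, with $\mathrm{tr}\,N^2=2/3$ and $\langle N\rangle=0$. So any form $X$ satisfies
\be
\langle X(P_n,P_n)\rangle=\frac49\,X(\mathbf 1,\mathbf 1)+\frac23\,\alpha(X).
\ee
Now $W_j(P_n,P_n)\geq0$ by (\ref{pos}), because $\det P_n=0$. Also $X_j(\mathbf 1,\mathbf 1)\geq0$. Therefore
\be
\langle(W_j+X_j)(P_n,P_n)\rangle\geq\frac23\,\alpha(X_j)=\frac23\,\bigl[\alpha(W_j+X_j)-\alpha_\infty\bigr],
\ee
and in the limit
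\be\label{sum}
\langle W_0(P_n,P_n)\rangle\geq\frac23\,(\alpha_0-\alpha_\infty).
\ee

\subsection{Minimal discontinuity at a given signal speed}

It remains to pass from $\vec k=0$ to non-zero wave vectors. Fix $n$ along the $z$ axis and define
\be
F(t,z)=\partial_t\int r_0(x)(P_n,P_n)\,dx_1\,dx_2 .
\ee
By scale invariance and the uniqueness of the stress propagator, $r_0$ is homogeneous of degree $-2$. So $F$ is homogeneous of degree $-1$ and is supported in $|z|\leq vt$. For $t>0$ it therefore equals $t^{-1}\nu(z/t)$, where $\nu$ is a real distribution supported in $[-v,v]$. In fact
\be\label{F}
F(t,z)=\theta(t)\int\nu(u)\,\delta(z-ut)\,du
\ee
everywhere. The difference of the two sides is supported at the origin and has degree $-1$, whereas $\delta(t)\delta(z)$ and its derivatives have degree at most $-2$.

By (\ref{Gamma}) and (\ref{F}),
\be\label{Gplane}
\int\Gamma_0(x)(P_n,P_n)\,dx_1\,dx_2=\int\nu(u)\,\delta(z-ut)\,du .
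\ee
Integration over $z$ gives $\int\nu\,du=W_0(P_n,P_n)$.

To see that $\nu$ is positive, insert (\ref{src2}) with $f_{ab}=\delta_{ab}f(t,z)\,\zeta(x_1/L,x_2/L)$ into (\ref{P2}). Divide by $L^2\int\zeta^2$ and let $L\to\infty$, as in section \ref{s-dec}. With (\ref{Gplane}) the result is
\be
\int du\,\nu(u)\int dk\;k^4\,|\hat f(uk,k)|^2\geq0 .
\ee
By continuity this holds for all real Schwartz functions $f$. Choose $\hat f(\omega,k)=a(\omega/k)\,b(k)$, where $a$ and $b$ are real test functions and $b\neq0$ is even and vanishes near $k=0$. Then $\int\nu\,a^2du\geq0$. Any non-negative smooth function, increased by $\varepsilon>0$, equals some $a^2$ near $[-v,v]$. Hence $\nu$ is a positive measure.

The Fourier-Laplace transform of (\ref{F}) at $\omega=is$ is $s\,R_0(is,kn)(P_n,P_n)=\int d\nu(u)/(s+iuk)$. Its real part gives
\be
\mathrm{Re}\,R_0(is,kn)(P_n,P_n)=\int_{-v}^{v}\frac{d\nu(u)}{s^2+u^2k^2}
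\geq\frac{W_0(P_n,P_n)}{s^2+v^2k^2}.
\ee
Averaging over $n$ and using (\ref{sum}), we obtain the second result.

\medskip
\noindent\textbf{(II)} \emph{Let admissible amplitudes with speed $v$ and long-range quadrupole coupling $\alpha_\infty$ converge to a scale-invariant amplitude with quadrupole coupling $\alpha_0$. Then for all $s,k>0$ the limit satisfies}
\be\label{bound}
\Pi(s,k)\ \geq\ \frac23\,\frac{\alpha_0-\alpha_\infty}{s^2+v^2k^2}.
\ee

For massive theories $\alpha_\infty=0$, and $\alpha_0=1$ if the helicity-2 waves of the limit have Einstein's strength. The static discontinuity is then at least the Fierz-Pauli value divided by $v^2$. In particular, no sequence of massive admissible amplitudes with bounded speed converges to $\M_E$.

The limit (\ref{limit}) has $\alpha_0=1$. Since $\mathrm{tr}\,P_n=2$, it has $\Pi=\frac23(s^2+v^2k^2)^{-1}$. \emph{So the theory (\ref{L}) gives equality in (\ref{bound}) for every $v$, $s$ and $k$.} The mixtures $\alpha_\infty\M_E+(1-\alpha_\infty)\M$ give equality for all $0\leq\alpha_\infty\leq1$.

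\subsection{Uniqueness of the Einstein amplitude}

The bound (\ref{bound}) leaves open modifications which keep the long-range quadrupole coupling unchanged. We now show that these cannot have Einstein's limit either. Let $\M$ be admissible, and suppose that $\M_\lambda\to\M_E$ as $\lambda\to0$.

\paragraph{Zero wave vector.}
We have $c(\lambda t)\to W_E$. Testing as in (\ref{conv}) gives, for every $n$,
\be
W(P_n,P_n)+\int|\hat\varphi(\lambda\omega)|^2\,d\mu(\omega)(P_n,P_n)\ \to\ W_E(P_n,P_n)=0 .
\ee
Both terms are non-negative and $|\hat\varphi(\lambda\omega)|\to1$. By Fatou's lemma the measure $\mu(P_n,P_n)$ is zero. The matrices $P_n$ span $\Sym$, since three orthogonal directions give the sum $2\cdot\mathbf 1$ and $nn^\top=\mathbf 1-P_n$. As $\mu$ is positive semidefinite, it follows that $\mu=0$. So $c$ is constant and equals $W_E$.

Put $g(t)=\int r\,d^3x$. It vanishes for $t<0$, and $\dot g=c=W_E$ for $t>0$. Hence
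\be
g(t)=\theta(t)\,t\,W_E+Z\,\theta(t)+\sum_{j=0}^{J}Z_j\,\delta^{(j)}(t)
\ee
with constant forms $Z$ and $Z_j$. Rescaling replaces $g(t)$ by $\lambda^{-1}g(\lambda t)$, which multiplies $Z$ by $\lambda^{-1}$ and $Z_j$ by $\lambda^{-2-j}$. Convergence as $\lambda\to0$ forces all of them to vanish. Thus $R(\omega,0)=R_E(\omega,0)$. Of the limit we used only that its stress propagator, integrated over space, is a constant multiple of $\theta(t)\,t\,W_E$.

\paragraph{Arbitrary wave vector.}
Take a real vector $\vec\xi$ with $|\vec\xi|<1/v$, put $\gamma=\mathbf 1-\vec\xi\,\vec\xi^{\,\top}$, and change coordinates to
\be
t'=t-\vec\xi\cdot\vec x,\qquad\vec x\,'=\gamma^{1/2}\vec x .
\ee
This linear map takes sources to sources, leaves $\partial_t$ unchanged and commutes with dilations. It maps $V_v$ into the cone of speed $v/(1-v|\vec\xi|)$. So $\M$ is admissible in the new coordinates too. Stresses transform among themselves, by $S'=\gamma^{1/2}S\gamma^{1/2}$, and $\vec k'=0$ corresponds to $\vec k=\omega\vec\xi$.

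At this wave vector (\ref{plane}) gives $T^{\mu\nu}T_{\mu\nu}=\mathrm{tr}\,S'^2$ and $T^\mu{}_\mu=-\mathrm{tr}\,S'$. Therefore
\be
R_E(\omega,\omega\vec\xi\,)(S,S)=-\frac{W_E(S',S')}{(1-|\vec\xi|^2)\,\omega^2}.
\ee
This is again a constant multiple of the transform of $\theta(t')\,t'\,W_E$. The preceding argument applies, and gives $R(\omega,\omega\vec\xi\,)=R_E(\omega,\omega\vec\xi\,)$.

The points $(is,is\vec\xi\,)$ with $s>0$ and $|\vec\xi|<1/v$ are all the purely imaginary points of the tube $\mathrm{Im}\,\omega>v|\mathrm{Im}\,\vec k|$. A holomorphic function which vanishes on them has zero Taylor series there, and so vanishes identically. Hence $R=R_E$, which is the third result.

\medskip
\noindent\textbf{(III)} \emph{If $\M$ is admissible with some finite speed and $\M_\lambda\to\M_E$ as $\lambda\to0$, then $\M=\M_E$.}
\medskip

Neither hypothesis can be dropped. The amplitude $\M_{BO}$ satisfies (C), the limit $v\to\infty$ of (\ref{main}) satisfies (P), and both tend to $\M_E$ as $m\to0$. It also follows that infinite signal speed, found in particular models in \cite{gg,beb,bs}, occurs in every modified amplitude which has positive energy and Einstein's massless limit.

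\section{Conclusion}

The Yukawa potential and Einstein's light bending obtained in \cite{bo} can be kept without a ghost and without action at a distance, if Poincar\'e covariance is given up. The Lagrangian (\ref{L}) achieves this for any signal speed $v\geq1$. Its remaining vDVZ discontinuity acts only between stresses, and its response to transverse pressure is the smallest that positive energy allows at that speed. No linear theory of finite speed and positive energy, other than Einstein's, has exactly Einstein's short-distance limit.

All these statements concern linear, translation-invariant theories in flat space. For $\tau\neq0$ the pure gauge part of (\ref{psi}) grows as $1/m^2$ at fixed $v$, as it does in the Fierz-Pauli theory. A non-linear completion of (\ref{L}), and the range in which its linear approximation is valid, remain open problems.

\end{document}
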